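\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CV}{\mathcal{CV}_k}
\newcommand{\CVb}{\overline{\mathcal{CV}}_k}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{intro-theorem}{Theorem}
\newtheorem{intro-corollary}[intro-theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\title[Intersection numbers and the Lipschitz metric]{Intersection numbers
and the Lipschitz metric on Outer space: sharp bounds and a limit law}
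\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal comparison between Guirardel's intersection number and
the symmetrized Lipschitz metric on the thick part of Outer space. We also
prove a law of large numbers and a limit theorem for intersection numbers
along random walks on $\Out(F_k)$. For a simple random walk in rank at
least three, the limit law is not Gaussian, and the limiting tree almost
surely has infinite intersection number with the starting point.
\end{abstract}

\maketitle

\section*{Introduction}

Distances in the thick part of Teichm\"uller space can be found by
counting. Choi and Rafi showed that, up to a bounded additive error, the
distance between two thick surfaces is the logarithm of the intersection
number of their short markings. This holds for both the Teichm\"uller
metric and the Lipschitz metric \cite{CR}.

Each side of this formula has a counterpart in the Outer space $\CV$ of
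Culler and Vogtmann \cite{CV}. One is the Lipschitz distance $d(X,Y)$. The
other is Guirardel's intersection number $i(X,Y)$, the covolume of the
core of the product of two $F_k$--trees \cite{G}. The formula itself
cannot carry over, because $i$ is symmetric, whereas $d(X,Y)$ and $d(Y,X)$
are only comparable on the thick part \cite{HM,AB}. The problem is to find
what replaces it.

Two results are closest to ours. Horbez proved that $\log i(X,Y)$ and
$d(X,Y)$ agree on the thick part up to multiplicative and additive
constants \cite{H1}; his theorem does not identify the optimal constants.
Behrstock, Bestvina and Clay computed the growth of $i(X,\phi^nX)$ for a
fully irreducible $\phi$ \cite{BBC}. Their theorem implies that for
$Y=\phi^nX$,
\begin{equation}\label{eq:guess}
 \log i(X,Y)\approx\max\{d(X,Y),d(Y,X)\},
\end{equation}
with an error of $O(\log n)$. This leaves two questions, which to our
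knowledge have not been answered. How far can \eqref{eq:guess} fail for an
arbitrary pair? How accurate is it for a typical pair? Our first theorem
answers the first question.

\begin{intro-theorem}\label{th:sharp}
Let $k\geq 3$ and $X,Y\in\CV$.
\begin{itemize}
\item[1.] We have $\log i(X,Y)\leq d(X,Y)+d(Y,X)$.
\item[2.] If $X$ and $Y$ are $\epsilon$--thick, then
\[\log(1+i(X,Y))\geq\max\{d(X,Y),d(Y,X)\}-C,\]
where $C$ depends only on $k$ and $\epsilon$.
\end{itemize}
Each inequality is attained, up to an additive constant, by a sequence of
pairs in a fixed thick part with $d(X,Y)=d(Y,X)\to\infty$.
\end{intro-theorem}

Thus the optimal multiplicative constants comparing $\log i$ with the
symmetrized metric $d(X,Y)+d(Y,X)$ are $\frac12$ and $1$ in every rank
$k\geq3$. The main assertions are the upper bound and its sharpness. The
lower bound is the easier direction of Horbez's comparison, and we include
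a short proof.

For the second question, let $\nu$ be a finitely supported probability
measure on $\Out(F_k)$, $k\geq 3$. We call $\nu$ \emph{admissible} if the
semigroup $\Gamma_\nu$ generated by its support contains two independent
fully irreducible elements, at least one of which is atoroidal. Let
$w_n=s_1\cdots s_n$, where the $s_j$ are independent with law $\nu$. Fix
$O\in\CV$ and put $Z_n=w_nO$. By Kingman's theorem, the limits
\[ \alpha=\lim_{n\to\infty}\tfrac1n d(Z_n,O),\qquad
   \beta=\lim_{n\to\infty}\tfrac1n d(O,Z_n) \]
exist and are constant almost surely. We will see in Proposition
\ref{prop:donsker} that the pair $(d(Z_n,O),d(O,Z_n))$, centered and
rescaled, converges to a possibly degenerate planar Brownian motion
$(W_1,W_2)$.

\begin{intro-theorem}\label{th:random}
Suppose $\nu$ is admissible. Then
$\frac1n\log i(O,Z_n)\to\max\{\alpha,\beta\}$ almost surely. Moreover
\[ \frac{\log i(O,Z_n)-n\max\{\alpha,\beta\}}{\sqrt n} \]
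converges in law, with the following limit.
\begin{itemize}
\item[1.] If $\alpha>\beta$ the limit is $W_1(1)$, and if $\alpha<\beta$
it is $W_2(1)$.
\item[2.] If $\alpha=\beta$ the limit is
$\displaystyle\max_{0\leq t\leq1}\bigl(W_1(t)+W_2(1)-W_2(t)\bigr)$.
\end{itemize}
In the second case, $W_1=W_2$ if and only if $d(\phi O,O)-d(O,\phi O)$ is
bounded over $\phi\in\Gamma_\nu$.
\end{intro-theorem}

Symmetric measures fall under the second case, and for them the limit is
explicit. Let $N$ be a standard Gaussian variable and let $R$ be the norm
of an independent standard Gaussian vector in $\R^3$.

\begin{intro-corollary}\label{co:symmetric}
Suppose $\nu$ is admissible and symmetric, and $\Gamma_\nu$ contains an
element whose exponential growth rate differs from that of its inverse.
Then there are $\sigma_1,\sigma_2>0$ such that
\[ \frac{\log i(O,Z_n)-n\beta}{\sqrt n}\longrightarrow
   \sigma_1N+\sigma_2R \]
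in law. This limit is not Gaussian. Further,
\[ \frac{\log i(O,Z_n)-\max\{d(O,Z_n),d(Z_n,O)\}}{\sqrt n} \]
converges in law to an almost surely positive random variable.
\end{intro-corollary}

\begin{proof}
Since $w_n$ and $w_n\inv$ have the same law, $\alpha=\beta$ and $W_1,W_2$
have the same variance. Hence $S=(W_1+W_2)/2$ and $D=(W_1-W_2)/2$ are
independent Brownian motions. Theorem \ref{th:random} shows that $D\neq0$,
and Proposition \ref{prop:donsker} shows that $S\neq 0$. The first limit
is $S(1)+2\max D-D(1)$. By Pitman's theorem \cite{Pi}, $2\max D-D(1)$ has
the law of a positive multiple of $R$. The sum is not Gaussian by
Cram\'er's decomposition theorem. By Theorem \ref{th:formula} and
Proposition \ref{prop:donsker}, the second limit is
$2(\max D-\max\{0,D(1)\})$, which is almost surely positive.
\end{proof}

The corollary applies to every simple random walk on $\Out(F_k)$ with
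$k\geq3$. Indeed, the automorphism $a\mapsto b\mapsto c\mapsto ab$,
extended by the identity, and its inverse have different growth rates
\cite{HM}. So the typical error in \eqref{eq:guess} has order $\sqrt n$.
For mapping class groups the corresponding limit is Gaussian, by \cite{CR}
and Horbez's central limit theorem \cite{H2}.

The same estimates apply at infinity.

\begin{intro-theorem}\label{th:boundary}
Suppose $\nu$ is admissible and either $\alpha>\beta$, or $\alpha=\beta$
and $W_1\neq W_2$. Then almost surely every accumulation point $[T]$ of
$(Z_n)$ in $\CVb$ satisfies $i(O,T)=\infty$.
\end{intro-theorem}

Two geometric trees have finite intersection number
\cite[Theorem 8.1]{G}, so these limiting trees are nongeometric. Kapovich,
Maher, Pfaff and Taylor proved nongeometricity by a different method,
under a hypothesis involving principal automorphisms \cite{KMPT}.

The paper is organized as follows. Section \ref{sc:sharp} proves Theorem
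\ref{th:sharp}, using bounded cancellation and the description in
\cite{BBC} of the slices of the core by point preimages. In Section
\ref{sc:sweep} we bound $i(X,Y)$ above by a sum of terms
$e^{d(Z,X)+d(Z,Y)}$, where $Z$ runs along an arbitrary path from $X$ to
$Y$. In Section \ref{sc:transverse} we give an open condition under which
a single term of this sum is also a lower bound. Section \ref{sc:random}
shows that the condition holds frequently along a random walk, and deduces
Theorems \ref{th:random} and \ref{th:boundary}.

We first fix terminology and record the standard facts that we use.

\medskip\noindent{\bf Outer space:} Points of $\CV$ are minimal free
simplicial $F_k$--trees whose quotient graph has volume $1$. We identify
their boundaries with $\partial F_k$. The translation length of $\gamma$
in a tree $X$ is $\ell_X(\gamma)$, and $X$ is \emph{$\epsilon$--thick} if
$\ell_X(\gamma)\geq\epsilon$ for all $\gamma\neq1$. The compactification
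by projective length functions is $\CVb$. The group $\Out(F_k)$ acts on
the left by $\ell_{\phi X}(\gamma)=\ell_X(\phi\inv\gamma)$. For $X\in\CV$
and $[Y]\in\CVb$ put
\[ \Lambda(X,Y)=\sup_{\gamma\neq1}\frac{\ell_Y(\gamma)}{\ell_X(\gamma)}. \]
The supremum is attained on a finite set depending only on $X$, so it is
continuous in $Y$. If $Y\in\CV$, there is an equivariant
$\Lambda(X,Y)$--Lipschitz map $X\to Y$ that is linear on edges, which we
call \emph{optimal}, and $d(X,Y)=\log\Lambda(X,Y)$. See \cite{FM}.

\medskip\noindent{\bf Bounded cancellation:} If $X,Y\in\CV$ and
$f\co X\to Y$ is equivariant and $L$--Lipschitz, then $f$ maps each line
of $X$ into the $L$--neighborhood of the line of $Y$ with the same ends
\cite[Lemma 3.1]{BFH}.

\medskip\noindent{\bf The core:} A \emph{direction} in a tree is a
component of the complement of a point, and a \emph{quadrant} in
$X\times Y$ is a product of two directions. A quadrant is \emph{heavy} if
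it contains a sequence in one $F_k$--orbit that tends to infinity in both
coordinates. The \emph{core} is the complement of the union of the
quadrants that are not heavy, and $i(X,Y)$ is its covolume \cite{G}.

Now let $X,Y\in\CV$, and let $x,y$ be interior points of edges
$e\subset X$, $e'\subset Y$. Number the two sides of each point $0$ and
$1$. The rectangle $e\times e'$ lies in the core if and only if there are
four points $\xi_{pq}\in\partial F_k$, $p,q\in\{0,1\}$, with $\xi_{pq}$ on
side $p$ of $x$ and on side $q$ of $y$ \cite[Lemma 2.3]{BBC}. In this case
we say that $x$ and $y$ \emph{cross}, and also that $e$ and $e'$ cross.
Thus $i(X,Y)$ is the area, modulo $F_k$, of the set of crossing pairs.

\medskip\noindent{\bf The free factor graph:} The free factor graph $\FF$
is hyperbolic, fully irreducible elements act on it loxodromically, and
there is a coarsely equivariant, coarsely Lipschitz projection
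$\CV\to\FF$ \cite{BF}. Two fully irreducible elements are
\emph{independent} if their fixed sets in $\partial\FF$ are disjoint. An
element is \emph{atoroidal} if it has no nontrivial periodic conjugacy
class. We fix $o\in\FF$ and write $(x\cdot y)_z$ for Gromov products in
$\FF$.

\section{The sharp inequalities}\label{sc:sharp}

Throughout this section $X,Y\in\CV$. For an interior point $y$ of an edge
of $Y$, the \emph{slice} above $y$ is the set of points of $X$ that cross
$y$. Integrating the volume of the slice over $Y/F_k$ gives $i(X,Y)$. The
next lemma locates the slice in two ways. Its first part is from
\cite[Section 3]{BBC}.

\begin{lemma}\label{lm:slice}
Let $f\co X\to Y$ and $g\co Y\to X$ be equivariant Lipschitz maps, and
suppose that $x$ crosses $y$. Then
\begin{itemize}
\item[1.] $x$ lies in the convex hull of $f\inv(y)$; and
\item[2.] $d_X(x,g(y))\leq\operatorname{Lip}(g)$.
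\end{itemize}
\end{lemma}

\begin{proof}
For $p=0,1$ let $\rho_p$ be the line in $X$ from $\xi_{p0}$ to $\xi_{p1}$.
It lies on side $p$ of $x$. The set $f(\rho_p)$ is connected and meets
both sides of $y$, so it contains $y$. Hence $f\inv(y)$ meets both sides
of $x$, which proves 1.

The line in $Y$ from $\xi_{p0}$ to $\xi_{p1}$ contains $y$. By bounded
cancellation, $g(y)$ is within $\operatorname{Lip}(g)$ of both $\rho_0$
and $\rho_1$. As $x$ separates these two lines, 2 follows.
\end{proof}

\begin{proposition}\label{prop:upper}
For all $X,Y\in\CV$ we have $i(X,Y)\leq\Lambda(X,Y)\Lambda(Y,X)$.
\end{proposition}

\begin{proof}
Take $f$ and $g$ optimal and let $m(y)$ be the cardinality of $f\inv(y)$.
The hull of $f\inv(y)$ is covered by the $m(y)$ segments joining $g(y)$ to
the points of $f\inv(y)$. By Lemma \ref{lm:slice}, the slice above $y$ is
covered by initial parts of these segments of length at most
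$\Lambda(Y,X)$. So its volume is at most $m(y)\Lambda(Y,X)$. The integral
of $m$ over $Y/F_k$ is the total length of the images of the edges of
$X/F_k$, which is at most $\Lambda(X,Y)$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $X$ is $\epsilon$--thick, then $\Lambda(X,Y)\leq C(1+i(X,Y))$, where
$C$ depends only on $k$ and $\epsilon$.
\end{proposition}

\begin{proof}
Put $\eta=\epsilon/3k$. The graph $X/F_k$ has at most $3k-3$ edges, so
those shorter than $\eta$ form a forest. Collapse its preimage to obtain a
free simplicial tree $X'$. Its edges have length at least $\eta$ and its
vertices have valence at most $6k$. Each remaining edge determines the
same partition of $\partial F_k$ as before.

Fix an edge $e'$ of $Y$, and let $v(e')$ be the volume of the slice above
an interior point of $e'$. Call a half-tree of $X'$ \emph{pure} if all of
its ends lie on one side of $e'$. The sides of $e'$ are clopen in
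$\partial F_k$. Hence there is a nonempty finite subtree $\tau\subset X'$
such that every half-tree leaving $\tau$ is pure. Choose $\tau$ minimal.
If $\tau$ is not a vertex, then by minimality no terminal edge of $\tau$
has a pure outward half-tree. So neither side of any edge of $\tau$ is
pure, that is, every edge of $\tau$ crosses $e'$. Thus the set $B(e')$ of
edges leaving $\tau$ satisfies
\[ |B(e')|\leq 6k\bigl(1+v(e')/\eta\bigr). \]
We make these choices equivariantly. Since $F_k$ acts freely on edges,
each edge $e$ of $X'$ then satisfies
\[ \sum_{e':\,e\in B(e')}\operatorname{length}(e')
 \leq\sum_{e'\subset Y/F_k}\operatorname{length}(e')\,|B(e')|
 \leq 6k\bigl(1+i(X,Y)/\eta\bigr). \]

If $e'$ lies on the axis of $\gamma$ in $Y$, then the axis of $\gamma$ in
$X'$ is not contained in a pure half-tree, and so it contains an edge of
$B(e')$. A period of the latter axis has at most $\ell_X(\gamma)/\eta$
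edges. Summing the last inequality over them gives
$\ell_Y(\gamma)\leq 6k\eta\inv(1+i(X,Y)/\eta)\,\ell_X(\gamma)$.
\end{proof}

These propositions and the symmetry of $i$ give the two inequalities of
Theorem \ref{th:sharp}. Two examples complete its proof. In both, $X$ is
the Cayley tree of a basis $a,b,c,\dots$, and $Y$ is the Cayley tree of
the basis in which $b$ is replaced by an element $b'$. We compute with
edges of length $1$. Normalizing the volumes divides $i$ by $k^2$ and does
not change $\Lambda$.

\begin{example}\label{ex:small}
Let $b'=ba^n$, so that $\Lambda(X,Y)=\Lambda(Y,X)=n+1$. Let $f\co X\to Y$
be the identity on vertices and linear on edges. An interior point of the
edge $[1,a]$ of $Y$ has one preimage in the edge $[1,a]$ of $X$, and one
in each of the $b$--edges ending at $1,a\inv,\dots,a^{1-n}$. Their hull
has volume at most $2n$. An interior point of an edge in any other orbit
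has a single preimage. By Lemma \ref{lm:slice}, $i(X,Y)\leq2n$.
\end{example}

\begin{example}\label{ex:large}
Let $b'=bc^na^n$, so that $\Lambda(X,Y)=\Lambda(Y,X)=2n+1$. Consider the
segments $I=[1,c^n]\subset X$ and $J=[c^n,c^na^n]\subset Y$, and the ends
\[ \xi_{00}=a^\infty,\quad \xi_{10}=c^\infty,\quad
   \xi_{11}=c^na^\infty,\quad
   \xi_{01}=b\inv a^\infty=c^na^n(b')\inv a^\infty. \]
They show that every edge of $I$ crosses every edge of $J$. An element
taking one square of $I\times J$ to another lies in
$\langle c\rangle\cap c^n\langle a\rangle c^{-n}$, which is trivial.
Hence $i(X,Y)\geq n^2$.
\end{example}

\section{Sweeping out the core}\label{sc:sweep}

Proposition \ref{prop:upper} uses only the two endpoints. We now bound the
intersection number in terms of a path between them. The path need not be
a geodesic, which will allow us to apply the bound to a random walk.

\begin{proposition}\label{prop:chain}
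Let $X=Z_0,Z_1,\dots,Z_n=Y$ be points of $\CV$ such that
$\Lambda(Z_j,Z_{j+1})\leq K$ and $\Lambda(Z_{j+1},Z_j)\leq K$ for all $j$.
Then
\[ i(X,Y)\leq16K^4\sum_{j=0}^{n-1}\Lambda(Z_j,X)\Lambda(Z_j,Y). \]
\end{proposition}

Along the orbit of a fully irreducible element, this sum is comparable to
the one in \cite[Theorem 1]{BBC}.

\begin{proof}
Choose optimal maps $f_j\co Z_j\to X$, $g_j\co Z_j\to Y$ and
$h_j\co Z_j\to Z_{j+1}$, with $f_0$ and $g_n$ the identity. Let $M$ be the
union of the mapping cylinders of $h_0,\dots,h_{n-1}$. It is contractible,
and it contains $X$ and $Y$. Define an equivariant map
$u\co M\to X\times Y$ by using, on the $j$th cylinder, the geodesic
homotopy in each coordinate from $(f_j,g_j)$ to
$(f_{j+1}h_j,g_{j+1}h_j)$.

\medskip\noindent{\bf Claim 1}: The image of $u$ contains every crossing
pair $(x,y)$.

\begin{proof}[Proof of Claim]
Let $\kappa\co X\times Y\to\R^2$ record the signed distances to $x$ and to
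$y$, negative on side $0$ and positive on side $1$. It vanishes only at
$(x,y)$.

Each $z\in X$ is joined in $M$ to $h(z)\in Y$, where
$h=h_{n-1}\cdots h_0$, by its track through the cylinders. By equivariance
and cocompactness, the $u$--images of the tracks have uniformly bounded
diameter. So if $z_{pq}\in X$ is close enough to $\xi_{pq}$, the image of
its entire track lies on side $p$ of $x$ and on side $q$ of $y$.

Form a loop in $M$ from the four segments
\begin{gather*}
 [z_{00},z_{01}]\subset X,\qquad [h(z_{01}),h(z_{11})]\subset Y,\\
 [z_{11},z_{10}]\subset X,\qquad [h(z_{10}),h(z_{00})]\subset Y,
\end{gather*}
joined by the four tracks. The first coordinate of $u$ is the identity on
$X$, and the second is the identity on $Y$. Hence $\kappa u$ maps the four
segments into the open left, upper, right and lower half-planes
respectively. It maps each track into the intersection of the two adjacent
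half-planes. The image loop therefore winds once around the origin. As $M$
is contractible, $\kappa u$ has a zero.
\end{proof}

\noindent{\bf Claim 2}: The image of the $j$th cylinder lies in
$F_k\cdot(D_j\times E_j)$, where $D_j\subset X$ and $E_j\subset Y$ are
subtrees of volume at most $4K^2\Lambda(Z_j,X)$ and $4K^2\Lambda(Z_j,Y)$.

\begin{proof}[Proof of Claim]
Let $\Delta\subset Z_j$ be a subtree of volume $1$ whose translates cover
$Z_j$, and let $v\in\Delta$ be a branch point of $Z_j$. The maps $f=f_j$
and $f'=f_{j+1}h_j$ are both $L$--Lipschitz, where $L=K^2\Lambda(Z_j,X)$.
Write $v$ as the median of three ends. By bounded cancellation, $f(v)$ and
$f'(v)$ lie within $L$ of each of the three lines joining these ends in
$X$, and hence within $L$ of their median. So
\[ D_j=f(\Delta)\cup[f(v),f'(v)]\cup f'(\Delta) \]
is a subtree of volume at most $4L$. Being convex, it contains the image
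of $\Delta$ throughout the homotopy. The subtree $E_j$ is constructed in
the same way.
\end{proof}

The two claims give $i(X,Y)\leq\sum_j\vol(D_j)\vol(E_j)$, as required.
\end{proof}

\section{Transverse pairs}\label{sc:transverse}

We next ask when one term of the sum in Proposition \ref{prop:chain}
bounds $i(X,Y)$ from below. For a tree $T$ and $a,b\in F_k$ put
\[ \chi_T(a,b)=\ell_T(ab)-\ell_T(a)-\ell_T(b). \]
Suppose that $a$ and $b$ are hyperbolic in $T$. We use two standard facts
\cite{CM,Pa}. First, $\chi_T(a,b)>0$ exactly when the axes are disjoint,
and then their distance is $\chi_T(a,b)/2$. Second, $\chi_T(a,b)<0$
exactly when the axes share an arc on which their orientations disagree,
and then the overlap has length at least
$\min\{\ell_T(a),\ell_T(b),|\chi_T(a,b)|/2\}$.

\begin{definition}\label{def:transverse}
Let $Z\in\CV$, $[X],[Y]\in\CVb$ and $c>0$. Let $\hat X$ and $\hat Y$ be
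the rescalings of $X$ and $Y$ with
$\Lambda(Z,\hat X)=\Lambda(Z,\hat Y)=1$. The pair $(X,Y)$ is
\emph{$c$--transverse at $Z$} if
\begin{itemize}
\item[1.] $\ell_{\hat X}(\gamma)+\ell_{\hat Y}(\gamma)\geq
c\,\ell_Z(\gamma)$ for all $\gamma\in F_k$; and
\item[2.] there are $a,b\in F_k$ for which each of $\chi_{\hat X}(a,b)$,
$-\chi_{\hat Y}(a,b)$, $\ell_{\hat Y}(a)$ and $\ell_{\hat Y}(b)$ is at
least $c$.
\end{itemize}
\end{definition}

This notion is invariant under the action of $\Out(F_k)$ on triples. The
second condition produces a rectangle in the core, and the first makes a
definite part of it embed in the quotient.

\begin{lemma}\label{lm:transverse}
Suppose that $(X,Y)$ is $c$--transverse at an $\epsilon$--thick point $Z$,
and that $X\in\CV$. Then
\begin{equation}\label{eq:rectangle}
 i(X,Y)\geq(c\epsilon/4)^2\,\Lambda(Z,X)\Lambda(Z,Y).
\end{equation}
If also $Y\in\CV$, then
\begin{equation}\label{eq:additive}
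 d(X,Z)+d(Z,Y)\leq d(X,Y)+\log(2/c),
\end{equation}
and the same holds with $X$ and $Y$ interchanged.
\end{lemma}

\begin{proof}
The axes of $a$ and $b$ are at least $c/2$ apart in $\hat X$. In $\hat Y$
they overlap, with opposite orientations, for length at least $c/2$. As
$\epsilon\leq 1$, we can choose segments $I$ and $J$ of length
$c\epsilon/4$ in the interior of the bridge and of the overlap
respectively.

Denote the ends of the axes by $a^\pm$ and $b^\pm$. A direction meeting
$I$ contains both of $a^+,a^-$ or both of $b^+,b^-$. A direction meeting
$J$ contains both of $a^+,b^-$ or both of $a^-,b^+$. Thus the two factors
of any quadrant meeting $I\times J$ share one of these four ends. The
powers of the corresponding element show that the quadrant is heavy. Hence
$I\times J$ lies in the core.

If $\gamma(I\times J)$ meets $I\times J$, then
$\ell_{\hat X}(\gamma)+\ell_{\hat Y}(\gamma)\leq c\epsilon/2$, and
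condition 1 forces $\gamma=1$. So the rectangle embeds in the quotient.
Undoing the rescaling gives \eqref{eq:rectangle}.

For \eqref{eq:additive}, apply condition 1 to an element $\gamma\neq 1$
with $\ell_Z(\gamma)=\Lambda(X,Z)\ell_X(\gamma)$. This gives
\[ \frac1{\Lambda(Z,X)}+\frac{\Lambda(X,Y)}{\Lambda(Z,Y)}\geq
   c\,\Lambda(X,Z). \]
By the triangle inequality, the first term on the left is at most the
second, and \eqref{eq:additive} follows. Only condition 1 was used, and it
is symmetric in $X$ and $Y$.
\end{proof}

\begin{convention}\label{con:psi}
Let $\psi$ be atoroidal and fully irreducible, and put
$[T^\pm]=\lim_{n\to\infty}\psi^{\pm n}O$ and
$\psi^\pm=\lim_{n\to\infty}\psi^{\pm n}o\in\partial\FF$. The trees $T^\pm$
are free, have dense orbits, and are arational in the sense of \cite{BR}.
The action of $\psi$ on $\CVb$ has north--south dynamics with poles
$[T^\pm]$ \cite{LL}.
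\end{convention}

\begin{proposition}\label{prop:open}
There are $c>0$ and closed neighborhoods $U^\pm$ of $[T^\pm]$ in $\CVb$
such that every pair in $U^-\times U^+$ is $c$--transverse at $O$.
\end{proposition}

\begin{proof}
Kapovich and Lustig proved that $\ell_{T^-}+\ell_{T^+}\geq c_0\ell_O$ for
some $c_0>0$ \cite{KL2}. They also proved that translation length extends
to a continuous homogeneous pairing $\langle T,\omega\rangle$ between
trees and geodesic currents \cite{KL1}. The space of projective currents
is compact, and conjugacy classes are dense in it. Hence the continuous
function
\[ ([X],[Y],[\omega])\longmapsto
 \frac{\langle\hat X,\omega\rangle+\langle\hat Y,\omega\rangle}
      {\langle O,\omega\rangle} \]
has a positive lower bound, uniform in $\omega$, for $([X],[Y])$ near
$([T^-],[T^+])$. This is condition 1.

For condition 2, by continuity and freeness it is enough to find $a,b$
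with $\chi_{T^-}(a,b)>0>\chi_{T^+}(a,b)$. The core of $T^-\times T^+$ is
nonempty \cite[Proposition 3.1]{G}, and we claim that it contains a
nondegenerate rectangle. If not, the two trees have a common refinement
\cite[Theorem 6.1]{G}, which can be taken minimal with length function
$\ell_{T^-}+\ell_{T^+}$ \cite[Appendix A]{GL}. Its nontrivial translation
lengths are bounded away from zero, so it is simplicial. Its collapse
$T^+$ is then simplicial too, a contradiction.

Let $I\times J$ be such a rectangle, and choose distinct interior points
$x_0,x_1\in I$ and $y_0,y_1\in J$. Let $\delta_p$ be the direction at
$x_p$ that meets $I$ and misses $x_{1-p}$, and define $\delta'_q$ at $y_q$
similarly. Each quadrant $\delta_p\times\delta'_q$ meets the core, so it
is heavy. By \cite[Corollary 3.8]{G}, there is an element $a_{pq}$ whose
attracting ends lie in $\delta_p$ and $\delta'_q$. No two of these
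elements have a common positive power. As the actions are free, their
attracting ends are distinct in each tree, and so are their repelling
ends. Put
\[ a=a_{00}^m a_{01}^{-m},\qquad b=a_{11}^m a_{10}^{-m}. \]
As $m\to\infty$, in each tree the axis of $a$ eventually contains any
given segment of the oriented line from $a_{01}^+$ to $a_{00}^+$. The same
holds for $b$ and the line from $a_{10}^+$ to $a_{11}^+$. So for large $m$
the two axes lie in the disjoint directions $\delta_0,\delta_1$ of $T^-$,
and they traverse $[y_0,y_1]\subset T^+$ in opposite senses.
\end{proof}

Membership in $U^\pm$ can be detected in the free factor graph.

\begin{lemma}\label{lm:shadow}
There is $r_0$ such that $(\phi o\cdot\psi^\pm)_o\geq r_0$ implies
$\phi O\in U^\pm$, for all $\phi\in\Out(F_k)$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\CVb$ be the set of accumulation points of sequences
$\phi_jO$ with $\phi_jo\to\psi^+$. It is closed and $\psi$--invariant. By
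\cite{BR}, if a sequence in $\CV$ converges to an arational tree, then its
projection converges to a point of $\partial\FF$ that depends only on that
tree. For $T^-$ this point is $\psi^-$, so $[T^-]\notin\Omega$.
North--south dynamics now gives $\Omega=\{[T^+]\}$, which proves the
assertion for $U^+$. Replacing $\psi$ by $\psi\inv$ proves it for $U^-$.
\end{proof}

\section{Random walks}\label{sc:random}

\begin{convention}
From now on $\nu$ is admissible, $\psi\in\Gamma_\nu$ is as in Convention
\ref{con:psi}, and $U^\pm$ are given by Proposition \ref{prop:open}. We
write
\[ Q(\phi)=\bigl(d(\phi O,O),d(O,\phi O)\bigr)\in\R^2,\qquad
   (A_n,B_n)=Q(w_n). \]
The letter $C$ denotes constants that depend only on these choices and may
change from line to line. The reflected measure
$\check\nu(\phi)=\nu(\phi\inv)$ is also admissible.
\end{convention}

\subsection{Transverse times}\label{ssc:times}

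We use two estimates for nonelementary random walks with bounded steps on
a hyperbolic space: linear progress with exponential decay, and
exponential decay of shadows \cite{Ma,MT}. They say that there is
$\theta>0$ such that, for all $n$, all $r\geq0$ and all $x\in\FF$,
\begin{equation}\label{eq:decay}
 \Prob\bigl(d_{\FF}(o,w_no)\leq\theta n\bigr)\leq Ce^{-n/C},\qquad
 \Prob\bigl((x\cdot w_no)_o\geq r\bigr)\leq Ce^{-r/C}.
\end{equation}
The same estimates hold for $\check\nu$. Fix $r_1$ so that the second
bound is at most $\frac12$ when $r=r_1$.

The second estimate improves to
\begin{equation}\label{eq:sup}
 \Prob\Bigl(\sup_n\,(x\cdot w_no)_o\geq r\Bigr)\leq Ce^{-r/C}.
\end{equation}
To see this, fix $m$ and stop at the first time $n\leq m$ at which
$(x\cdot w_no)_o\geq r$. With conditional probability at least $\frac12$
we have $(o\cdot w_mo)_{w_no}<r_1$. Then $(w_no\cdot w_mo)_o\geq r-r_1$,
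and hyperbolicity gives $(x\cdot w_mo)_o\geq r-C$. Now apply
\eqref{eq:decay} at time $m$ and let $m\to\infty$.

The times found in the next lemma play the role of the pivotal times of
Gou\"ezel \cite{Go} and Choi \cite{Ch}.

\begin{lemma}\label{lm:times}
Let $\phi\in\Out(F_k)$ and let $m,t\geq0$ be integers. With probability at
least $1-Ce^{-\sqrt t/C}$ there is $j\in[m,m+t]$ such that
\[ w_j\inv\phi O\in U^-\quad\text{and}\quad
   w_j\inv Z_n\in U^+\ \text{ for all } n\geq m+t. \]
In particular, $(\phi O,Z_n)$ is then $c$--transverse at $Z_j$ for all
such $n$.
\end{lemma}

\begin{proof}
Take $r_2$ much larger than $r_0$ and the hyperbolicity constant. We first
show that $\Prob((w_so\cdot\psi^+)_o\geq r_2)$ is bounded away from zero
for large $s$. Fix a large power $\psi^q$. With a fixed positive
probability the first steps of the walk spell $\psi^q$, so that
$w_s=\psi^qv$. With conditional probability at least $\frac12$ we have
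$(\psi^{-q}o\cdot vo)_o<r_1$, and hence
\[ (\psi^qo\cdot w_so)_o\geq d_{\FF}(o,\psi^qo)-r_1. \]
For $q$ large enough this gives $(w_so\cdot\psi^+)_o\geq r_2$. The same
argument applies to $\check\nu$ and $\psi^-$.

We may assume that $t$ is large. Put $s=\lfloor\sqrt t\rfloor$, and choose
$\lfloor t/2s\rfloor$ intervals $[j-s,j+s]$ in $[m,m+t]$ with disjoint
interiors. Call the center $j$ \emph{good} if
\[ (w_j\inv w_{j-s}o\cdot\psi^-)_o\geq r_2\quad\text{and}\quad
   (w_j\inv w_{j+s}o\cdot\psi^+)_o\geq r_2. \]
These events are independent for different centers, and their
probabilities are bounded away from zero. So the probability that no
center is good is at most $Ce^{-\sqrt t/C}$.

Next apply \eqref{eq:decay} and \eqref{eq:sup}, conditioning on the walk
up to time $j-s$ or $j+s$. Outside an event of probability at most
$Cte^{-s/C}$, every center $j$ satisfies
\begin{gather*}
 d_{\FF}(w_jo,w_{j\pm s}o)\geq\theta s,\qquad
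 (\phi o\cdot w_jo)_{w_{j-s}o}\leq\theta s/2,\\
 (w_jo\cdot w_no)_{w_{j+s}o}\leq\theta s/2\quad\text{for all }n\geq j+s.
\end{gather*}
It follows that $(\phi o\cdot w_{j-s}o)_{w_jo}$ and
$(w_no\cdot w_{j+s}o)_{w_jo}$ are at least $\theta s/2\geq r_2$. If $j$ is
good, hyperbolicity gives $(w_j\inv\phi o\cdot\psi^-)_o\geq r_0$ and
$(w_j\inv w_no\cdot\psi^+)_o\geq r_0$. Lemma \ref{lm:shadow} finishes the
proof.
\end{proof}

We can now state what replaces \eqref{eq:guess} along a random path. The
two terms in \eqref{eq:guess} are those with $j=0$ and $j=n$ below.

\begin{theorem}\label{th:formula}
Almost surely, for all large $n$,
\[ \Bigl|\log i(O,Z_n)-\max_{0\leq j\leq n}(A_j+B_n-B_j)\Bigr|
   \leq C(\log n)^3. \]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lm:times} with $\phi=1$ and $t=\lceil(\log n)^3\rceil$.
The numbers $ne^{-\sqrt t/C}$ are summable. So almost surely, for large
$n$, every integer in $[0,n]$ is within $t$ of an integer $j\in[0,n]$ such
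that $(O,Z_n)$ is $c$--transverse at $Z_j$.

As $\nu$ is finitely supported, distances to and from $Z_j$ are uniformly
Lipschitz functions of $j$. Thus \eqref{eq:additive} and the triangle
inequality give
\[ |d(Z_j,Z_n)-(B_n-B_j)|\leq Ct\qquad(0\leq j\leq n). \]
Likewise, \eqref{eq:rectangle} and Proposition \ref{prop:chain} give
\[ -Ct\leq\log i(O,Z_n)-\max_{0\leq j\leq n}\bigl(A_j+d(Z_j,Z_n)\bigr)
   \leq\log n+C. \]
Combining these estimates proves the theorem.
\end{proof}

\subsection{Fluctuations}\label{ssc:fluct}

Central limit theorems and deviation estimates for the Lipschitz distance
are due to Horbez \cite{H2} and Choi \cite{Ch}. We need a functional
version for both directions at once. We derive it from Lemma
\ref{lm:times} by the block argument of Mathieu and Sisto \cite{MS}.

\begin{lemma}\label{lm:deviation}
For all $\phi\in\Out(F_k)$ and $n\geq0$,
\[ \|Q(\phi w_n)-Q(\phi)-Q(w_n)\|_{L^4}\leq C,\qquad
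   \|Q(w_n\phi)-Q(w_n)-Q(\phi)\|_{L^4}\leq C. \]
\end{lemma}

\begin{proof}
Up to sign, the coordinates of the first vector are the defects in the
triangle inequality for $\phi\inv O,O,Z_n$ and for the reversed triple.
Let $t\geq1$. If $n\leq t$, these defects are at most $Ct$. By
\eqref{eq:additive}, they are also at most $Ct$ if $(\phi\inv O,Z_n)$ is
$c$--transverse at $Z_j$ for some $j\leq t$. Lemma \ref{lm:times}
therefore shows that they exceed $Ct$ with probability at most
$Ce^{-\sqrt t/C}$, which proves the first inequality. Inversion
interchanges the coordinates of $Q$, so the second inequality follows from
the first for $\check\nu$.
\end{proof}

\begin{proposition}\label{prop:donsker}
Put $\zeta=(\alpha,\beta)$. The piecewise linear paths on $[0,1]$ taking
the value $(Q(w_j)-j\zeta)/\sqrt n$ at $j/n$ converge in law, in the
uniform topology, to a centered Brownian motion $W=(W_1,W_2)$.

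If $L\co\R^2\to\R$ is linear and $L(W)=0$, then $L(Q(\phi)-r\zeta)$ is
bounded over all $r$ and all products $\phi$ of $r$ elements of the
support of $\nu$. In particular, $W_1+W_2\neq0$ when $\nu$ is symmetric.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:deviation}, the sequence $\E Q(w_n)$ is additive up to a
bounded error, so $|\E Q(w_n)-n\zeta|\leq C$. For $j\leq j'$ put
\[ Q_{j,j'}=Q(w_j\inv w_{j'})-\E Q(w_j\inv w_{j'}). \]
We claim that for all $m,b\geq1$,
\begin{equation}\label{eq:blocks}
 \Bigl\|Q_{0,mb}-\sum_{q=0}^{m-1}Q_{qb,(q+1)b}\Bigr\|_{L^4}\leq C\sqrt m.
\end{equation}
Bisect the list of $m$ blocks repeatedly, as evenly as possible. Each
bisection contributes a centered error of bounded $L^4$--norm. At depth
$p$ there are at most $2^p$ errors, and they depend on disjoint sets of
steps. Their sum therefore has $L^4$--norm at most $C2^{p/2}$. Summing
over $p\leq\log_2m$ proves the claim.

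Let $L$ be linear of norm $1$, and let $\sigma_b^2$ be the variance of
$L(Q_{0,b})/\sqrt b$. By \eqref{eq:blocks}, for fixed $b$ the variable
$L(Q_{0,n})/\sqrt n$ is within $C/\sqrt b+o(1)$ in $L^2$ of a normalized
sum of independent identically distributed variables. That sum converges
in law to a centered Gaussian of variance $\sigma_b^2$. Consequently
$\sigma_b$ converges to some $\sigma$, with
\begin{equation}\label{eq:variance}
 |\sigma_b-\sigma|\leq C/\sqrt b,
\end{equation}
and $L(Q_{0,n})/\sqrt n$ converges to a centered Gaussian of variance
$\sigma^2$. As $L$ is arbitrary, $Q_{0,n}/\sqrt n$ has a Gaussian limit.

The increment $Q_{0,j'}-Q_{0,j}$ is within $C$ of $Q_{j,j'}$ in $L^4$, and
the latter variables are independent for intervals with disjoint
interiors. This gives convergence of the finite dimensional distributions.
Taking $b=1$ in \eqref{eq:blocks} gives
$\|Q_{0,j'}-Q_{0,j}\|_{L^4}\leq C\sqrt{j'-j}$, so Kolmogorov's criterion
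gives tightness. This proves the first assertion.

Now suppose that $L(W)=0$. By \eqref{eq:variance},
\begin{equation}\label{eq:bounded}
 \|L(Q(w_n)-n\zeta)\|_{L^2}\leq C\quad\text{for all }n.
\end{equation}
Let $\phi=\phi_1\cdots\phi_r$ with $p=\prod_j\nu(\phi_j)>0$, and take
$n=mr$ with $mp\geq1$. Modify the walk by choosing one of its $m$
consecutive blocks of $r$ steps uniformly at random, and overwriting it
with $\phi_1,\dots,\phi_r$. The new law of the steps has density $H/(mp)$
with respect to the old one, where $H$ is the number of blocks equal to
this word. Since $H$ is binomial, the density has $L^2$--norm at most
$\sqrt2$. Write the modified product as $u\phi v$. The Cauchy--Schwarz
inequality and \eqref{eq:bounded} give
\[ \E\,|L(Q(u\phi v)-n\zeta)|\leq C. \]
Given the chosen block, $u$ and $v$ are independent random walks whose
lengths add up to $n-r$. Two applications of Lemma \ref{lm:deviation} give
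\[ \E\,|Q(u\phi v)-Q(u)-Q(\phi)-Q(v)|\leq C. \]
Applying \eqref{eq:bounded} to $u$ and $v$, we obtain
$|L(Q(\phi)-r\zeta)|\leq C$.

Finally, if $\nu$ is symmetric then we may take $\phi=1$ and any even $r$.
So $W_1+W_2=0$ would force $\alpha+\beta=0$. This is impossible by
\eqref{eq:decay}, since the projection to $\FF$ is coarsely Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:random}]
Almost surely $\max_{j\leq n}|Q(w_j)-j\zeta|=o(n)$. By Theorem
\ref{th:formula},
\[ \tfrac1n\log i(O,Z_n)\longrightarrow
   \max_{0\leq t\leq1}\bigl(t\alpha+(1-t)\beta\bigr)
   =\max\{\alpha,\beta\}. \]

Let $W^n$ be the paths of Proposition \ref{prop:donsker}. By Theorem
\ref{th:formula} again, the normalized variable in Theorem
\ref{th:random} differs by $o(1)$ from
\[ \max_{0\leq t\leq1}\Bigl(W^n_1(t)+W^n_2(1)-W^n_2(t)
 +\sqrt n\,\bigl(t\alpha+(1-t)\beta-\max\{\alpha,\beta\}\bigr)\Bigr). \]
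If $\alpha=\beta$ the last term vanishes, and case 2 follows from the
continuous mapping theorem. Otherwise, tightness of the paths $W^n$ shows
that the maximizing time tends in probability to $1$ when $\alpha>\beta$,
and to $0$ when $\alpha<\beta$. This gives case 1.

Suppose that $\alpha=\beta$. If $W_1=W_2$, then Proposition
\ref{prop:donsker} with $L(x_1,x_2)=x_1-x_2$ shows that
$d(\phi O,O)-d(O,\phi O)$ is bounded on $\Gamma_\nu$. Conversely, if this
function is bounded then so is $A_n-B_n$, and $W_1=W_2$.
\end{proof}

\subsection{Limiting trees}\label{ssc:limit}

The bound \eqref{eq:rectangle} allows the second tree to lie in the
boundary of Outer space. This gives the remaining theorem from the
Introduction.

\begin{proof}[Proof of Theorem \ref{th:boundary}]
By Lemma \ref{lm:times} and the Borel--Cantelli lemma, the following holds
almost surely. For all large $m$ there is $j$, with
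$0\leq j-m\leq\lceil(\log m)^3\rceil$, such that $w_j\inv O\in U^-$ and
$w_j\inv Z_n\in U^+$ for all large $n$.

Let $[T]$ be an accumulation point of $(Z_n)$. Since $U^+$ is closed,
$(O,T)$ is $c$--transverse at each such $Z_j$. The triangle inequality
gives $\Lambda(Z_j,T)\geq e^{-B_j}\Lambda(O,T)$. Hence
\eqref{eq:rectangle} gives, for all large $m$,
\[ i(O,T)\geq\Lambda(O,T)\exp\bigl(A_m-B_m-C(\log m)^3\bigr). \]

It remains to see that $\limsup(A_m-B_m)/\sqrt m\geq1$ almost surely. This
is clear if $\alpha>\beta$. If $\alpha=\beta$ and $W_1\neq W_2$, then
$\Prob(A_m-B_m\geq\sqrt m)$ has a positive limit, so the event in question
has positive probability. Changing finitely many steps changes $A_m-B_m$
by a bounded amount. The event is therefore a tail event, and it has
probability one.
\end{proof}

\end{document}
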